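# Zero logical entanglement deviation: a trichotomy and sharp erasure certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logical entanglement deviation (logical-ED) measures how the purity of a region of a quantum code varies over pure logical inputs. Cho, Sohn, Hwang and Bang proved that zero deviation certifies exact erasure correction if the surviving subsystem implements a nonscalar logical unitary. We determine what zero deviation implies without that hypothesis. For any finite-dimensional encoding, either the erasure is correctable, or the region's reduced state determines a generic logical input uniquely, or it determines that input up to a Kramers doublet. This trichotomy contains the retained-unitary theorem and gives a necessary and sufficient certificate. It also gives an exact threshold. For a code of dimension $K$ and a region of dimension $d_A$, zero deviation alone certifies correction when $K>d_A^2/2$, and there are counterexamples whenever $2\le K\le d_A^2/2$. We find exactly when the zero-tolerance soft distance of every $((n,K,d))$ qubit code equals $d-1$. Finally, we bound the leakage by the purity fluctuations in every logical dimension, both under a sharp rank condition and for an imperfectly retained unitary.

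## Introduction

A quantum code survives the loss of a region $A$ exactly when the reduced state on $A$ is independent of the logical input [1]. Comparing reduced states requires tomography, while their purity is one number per input. This led Cho, Sohn, Hwang and Bang to introduce logical-ED, the standard deviation $\Delta_A$ of the regional linear entropy over Haar-random pure inputs [2]. Correctable regions have $\Delta_A=0$, but so does a region that holds the entire logical state. The main theorem of Ref. [2] restores the converse when the surviving subsystem implements a nonscalar logical unitary exactly. Its quantitative form covers one logical qubit. What can a region with zero deviation reveal when no such unitary exists?

Earlier answers concern small dimensions or special families. Liu, Zhao, Chen and Sun classified the equal-entanglement subspaces of $\mathbb C^2\otimes\mathbb C^n$ and $\mathbb C^3\otimes\mathbb C^3$ [3]. Sergeev classified the qubit channels and the diagonal channels with constant output purity [4]. Frembs *et al.* studied constant sums of squared Pauli expectation values [5], and the case of purity one is the non-injective Wigner theorem of Pankov and Plevnik [6]. If mixed inputs are allowed, Rains's enumerators give an exact erasure test that compares the purities of the two sides of the cut [7]. Logical-ED is a different kind of test, since it is symmetric in the two sides.

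Our starting point is that constant purity makes the reduced state a quadratic map between spheres. Real maps of this kind were studied by Wood, Lam and Yiu [8–11], and we borrow two ideas from that theory. The fibres are linear, and each fibre carries a hidden norm-preserving bilinear map. For quantum states this hidden map is sesquilinear. The rigidity of Hermitian sums of squares, which goes back to Calabi [12], then forces it to be injective on a whole tensor product. We show that this leaves only three possibilities for a generic fibre, and we derive exact and approximate erasure certificates from this structure.

## Results

### Logical-ED and the leakage rank

Let $V:\mathcal H_L\to\mathcal H_A\otimes\mathcal H_B$ be an isometry between finite-dimensional spaces, with $K=\dim\mathcal H_L\ge2$ and $d_A=\dim\mathcal H_A$. For a unit vector $\psi$, put

$$
\mathcal N(X)=\operatorname{Tr}_B(VXV^\dagger),\qquad \rho(\psi)=\mathcal N(|\psi\rangle\langle\psi|),\qquad P(\psi)=\operatorname{Tr}\rho(\psi)^2 .
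$$

The logical-ED $\Delta_A$ is the Haar standard deviation of $P$. By continuity, it vanishes exactly when $P$ is constant. The erasure of $A$ is correctable exactly when $\rho$ is constant [1].

Let $\mathcal D_A$ be the real span of the differences $\rho(\psi)-\rho(\phi)$. We call $m_A=\dim\mathcal D_A$ the *leakage rank*. It counts the independent logical observables, modulo the identity, whose expectation values can be read on $A$. Always $m_A\le d_A^2-1$. The critical value of the rank will be

$$
\mu(K)=\begin{cases}2K-3,&K\ge4\text{ even},\\ 2K-1,&K\text{ odd or }K=2.\end{cases}\tag{1}
$$

A property holds for *generic* $\psi$ if it holds outside a proper complex algebraic subset of $\mathcal H_L$. Such a subset has Haar measure zero.

### The three types of zero-deviation regions

**Theorem 1 (Zero-deviation trichotomy).** *If $\Delta_A=0$, exactly one of the following holds.*

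- **(I)** *The erasure of $A$ is exactly correctable.*
- **(II)** *For generic $\psi$, the only logical density operator $\sigma$ with $\mathcal N(\sigma)=\rho(\psi)$ is $|\psi\rangle\langle\psi|$. In this case $m_A\ge2K-1$.*
- **(III)** *$K\ge4$ is even, and there is an antiunitary $J$ with $J^2=-1$ such that $\rho(J\psi)=\rho(\psi)$ for all $\psi$. For generic $\psi$, a density operator $\sigma$ satisfies $\mathcal N(\sigma)=\rho(\psi)$ if and only if it is supported on the Kramers doublet $\operatorname{span}\{\psi,J\psi\}$. In this case $m_A\ge2K-3$.*

*Proof sketch.* The inputs with a given reduced state form a subspace $W$. Write $p=\dim W$ and $q=K-p$. The coherences $\mathcal N(|u\rangle\langle y|)$ with $u\in W$ and $y\perp W$ span $pq$ complex dimensions. For a generic fibre, they all lie in the complexified tangent space of the image of $\rho$, which has dimension $2q$. Hence $q=0$ or $p\le2$. When $p=2$, a degree argument shows that the partner of $\psi$ depends antilinearly on $\psi$. Supplementary Note S1 gives the complete proof. ∎

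An uncorrectable region with zero deviation therefore sees almost every logical state completely, up to at most one Kramers degeneracy. This statement is tomographic. The signal on $A$ may be arbitrarily weak, so the state need not be recoverable from one copy of $A$. The full-access sector of Ref. [2] is of type II.

### From the trichotomy to erasure certificates

Say that $B$ can *steer* $\psi$ to $\phi$ if $(1\otimes U_B)V\psi=V\phi$ for some unitary $U_B$. This unitary may depend on both states and need not preserve the code. Let $b(\psi)$ be the dimension of the span of all such $\phi$, including $\psi$ itself.

**Theorem 2 (Erasure certificates).** *Assume any one of the following.*

- **(a)** *On a set of inputs of positive Haar measure, $b(\psi)\ge3$. If $K$ is odd or $K=2$, $b(\psi)\ge2$ suffices.*
- **(b)** *$m_A<\mu(K)$.*
- **(c)** *$(1\otimes U_B)V=VU_L$ for a unitary $U_B$ and a nonscalar unitary $U_L$.*

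*Then $\Delta_A=0$ if and only if the erasure of $A$ is exactly correctable. Moreover, every correctable region satisfies (a) and (b).*

*Proof sketch.* Each hypothesis excludes types II and III. See Supplementary Note S2. ∎

Case (c) is Theorem 2 of Ref. [2]. Case (b) requires no operation on $B$, and for every $K$ it covers regions with no retained unitary. An example is a region that leaks just two observables generating the full logical matrix algebra. A retained $U_L$ would commute with both, so it would be scalar. For $K=2$, (c) forces $m_A\le1$, so (b) is a strictly weaker hypothesis.

If each region in a nested family satisfies one of (a)–(c), the zero-tolerance geometric soft distance of Ref. [2] equals the erasure radius of that family. The next result shows that the numbers in (a) and (b) are optimal.

**Proposition 1 (Both uncorrectable types occur).** *Let $\mathcal D$ be a real space of traceless Hermitian operators on $\mathcal H_A$. If $\dim\mathcal D=2K-1$, some type-II encoding has $\mathcal D_A=\mathcal D$. If $K\ge4$ is even and $\dim\mathcal D=2K-3$, some type-III encoding has $\mathcal D_A=\mathcal D$.*

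**Corollary 1 (Unconditional certificate).** *Fix $K\ge2$ and $d_A$. Zero deviation implies exact correctability for every encoding with these dimensions if and only if*

$$
K>d_A^2/2 .\tag{2}
$$

Both statements are proved in Supplementary Note S2. For $k$ logical qubits and a region of $|A|$ qubits, Eq. (2) reads $k\ge2|A|$. For $d_A=2$, Corollary 1 recovers the fact, contained in Theorem 9 of Ref. [3], that an equal-entanglement subspace of dimension at least three has a fixed qubit marginal.

The real theory [8,11] already gives a lower bound on $m_A$ that is linear in $K$. In particular, sufficiency of $k\ge2|A|$ can also be deduced from Wood's theorem. It does not give Eq. (1) or Theorem 1. For example, the octonionic Hopf map $S^{15}\to S^8$ would correspond to $K=8$ and $m_A=9$, whereas $\mu(8)=13$.

### When the soft distance equals the erasure distance

The zero-tolerance soft distance $d_\Delta(0)$ is the largest $s$ such that $\Delta_A=0$ whenever $|A|\le s$. Ref. [2] shows that $d_\Delta(0)\ge d-1$ and that the inequality can be strict.

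**Corollary 2 (Exact threshold for the soft distance).** *Fix $K\ge2$ and $d\ge1$. Every $((n,K,d))$ qubit code, of any length and whether additive or not, has $d_\Delta(0)=d-1$ if and only if $\mu(K)>3^d$.*

*Proof sketch.* A smallest uncorrectable region can leak only through its $3^d$ full-weight Pauli operators, so Theorem 2(b) applies. Below the threshold, Proposition 1 produces a code whose only uncorrectable region of size $d$ has zero deviation. See Supplementary Note S2. ∎

For example, every distance-three code with at least four logical qubits has $d_\Delta(0)=2$.

### Stable certificates in every logical dimension

Define the purity range, the leakage diameter and the decoupling error by

$$
w_A=\max P-\min P,\qquad 
\Lambda_A=\max_{\psi,\phi}\|\rho(\psi)-\rho(\phi)\|_2,\qquad
\eta_A=\inf_\omega\|\mathcal N-\operatorname{Tr}(\cdot)\,\omega\|_\diamond ,
$$

where $\omega$ ranges over states. Let $r_A\le d_A$ be the dimension of the joint support of the operators in $\mathcal D_A$.

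**Theorem 3 (Stable certificates).** *There is a universal constant $C$ with the following properties.*

1. *If $m_A<\mu(K)$, then $\Lambda_A^2\le C\,w_A$.*
2. *If unitaries $U_B,U_L$ satisfy $\|(1\otimes U_B)V-VU_L\|_\infty\le\delta$, and two eigenvalues of $U_L$ are at distance $g>0$, then*
$$
\Lambda_A^2\le80\,w_A+640\,\delta^2/g^2 .
$$

*For every encoding,*

$$
w_A\le K(K+1)\,\Delta_A,\qquad \eta_A\le\sqrt{m_Ar_A}\;\Lambda_A .\tag{3}
$$

*Proof sketch.* The fibres are replaced by low-lying spectral subspaces of a positive operator. In case 1, four applications of a robust rank bound show that each has dimension greater than $K/2$, so any two intersect. In case 2, the retained unitary suppresses coherences between distant parts of its spectrum. Equation (3) is proved in Methods, and the rest in Supplementary Note S3. ∎

The information–disturbance theorem [13] provides a recovery from $B$ with diamond-norm error at most $2\sqrt{\eta_A}$. Theorem 3 thus turns a small deviation into a recovery guarantee. In particular, whenever $K>d_A^2/2$,

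$$
\eta_A\le C'\,d_A^{3/2}\,K\sqrt{\Delta_A}
$$

for a universal $C'$. The orders $\Lambda_A^2\lesssim w_A$ and $\Lambda_A^2\lesssim K^2\Delta_A$ are both optimal (Supplementary Note S3).

## Discussion and outlook

Which failures of erasure correction can logical-ED miss? By Theorem 1, it misses only regions whose reduced states determine a generic logical input, either uniquely or up to a Kramers doublet. Any information that excludes these two cases makes zero deviation a certificate. A retained unitary is one source of such information. State-dependent steering is another, and for sufficiently small regions the dimensions alone suffice.

Some limits remain. Theorem 1 describes what a zero-deviation region reveals, but it does not list all such encodings. We have not optimized the constants in Theorem 3, and for one logical qubit with exact retention the three-purity bound of Ref. [2] is finer. We also have no quantitative version of the steering condition (a).

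## Methods

### Two-state purity identities

Write $\mathcal N(x,y)=\mathcal N(|x\rangle\langle y|)$, which is linear in $x$ and antilinear in $y$. An unlabelled operator norm is the Hilbert–Schmidt norm, $|x|$ is the vector norm, and $w=w_A$. For a unit vector $x$, define

$$
M_x=P_{\max}1-\mathcal N^\dagger(\rho(x)),\qquad s(x,y)^2=\langle y|M_x|y\rangle ,
$$

and put $a(x)=P_{\max}-P(x)\in[0,w]$.

**Lemma 1.** *For unit vectors $x,y$,*

$$
s(x,y)^2=\tfrac12\|\rho(x)-\rho(y)\|^2+\tfrac12a(x)+\tfrac12a(y).\tag{4}
$$

*Hence $M_x\ge0$, $s(x,\cdot)$ is a seminorm, and on unit vectors $s$ is symmetric and obeys the triangle inequality. If also $x\perp y$, then $Z=\mathcal N(x,y)$ satisfies*

$$
\bigl|\|Z\|^2-s(x,y)^2\bigr|\le2w,\qquad |\operatorname{Tr}Z^2|\le2w,\qquad |\operatorname{Tr}\rho(x)Z|\le2w .\tag{5}
$$

*Proof.* Equation (4) follows from $s(x,y)^2=P_{\max}-\operatorname{Tr}\rho(x)\rho(y)$. For the triangle inequality, note that $(\|\rho(x)-\rho(z)\|,\sqrt{a(x)},\sqrt{a(z)})$ is entrywise at most

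$$
(\|\rho(x)-\rho(y)\|,\sqrt{a(x)},0)+(\|\rho(y)-\rho(z)\|,0,\sqrt{a(z)}),
$$

and take Euclidean norms.

For Eq. (5), let $\psi_\theta=\sqrt{\lambda}\,x+e^{i\theta}\sqrt{1-\lambda}\,y$. Then

$$
\rho(\psi_\theta)=\lambda\rho(x)+(1-\lambda)\rho(y)+\sqrt{\lambda(1-\lambda)}\,(e^{-i\theta}Z+e^{i\theta}Z^\dagger).
$$

At $\lambda=1/2$, the $\theta$-average $P_{\rm av}$ of $P(\psi_\theta)$ satisfies

$$
\|Z\|^2-s(x,y)^2=2P_{\rm av}-P_{\max}-\tfrac12[P(x)+P(y)]\in[-2w,w].
$$

Every other Fourier coefficient of $P(\psi_\theta)$ has modulus at most $w/2$. At $\lambda=1/2$, the coefficient of $e^{-2i\theta}$ is $\operatorname{Tr}Z^2/4$, which gives the second bound.

Put $\alpha=\operatorname{Tr}\rho(x)Z$ and $\beta=\operatorname{Tr}\rho(y)Z$. The coefficient of $e^{-i\theta}$ is $2\sqrt{\lambda(1-\lambda)}\,[\lambda\alpha+(1-\lambda)\beta]$. Taking $\lambda=3/4$ and $\lambda=1/4$ bounds both $|3\alpha+\beta|$ and $|\alpha+3\beta|$ by $4w/\sqrt3$. Hence $|\alpha|\le2w/\sqrt3$. ∎

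We also use the Hilbert–Schmidt projection $n(x)$ of $\rho(x)$ onto $\mathcal D_A$. The remainder $\rho(x)-n(x)$ is independent of $x$, so

$$
\|n(x)\|^2-\|n(y)\|^2=P(x)-P(y).\tag{6}
$$

For $u\perp y$, the operator $\mathcal N(u,y)$ lies in $\mathcal D_A+i\mathcal D_A$, because $|u\rangle\langle y|$ is traceless.

### Haar moments and the diamond norm

We prove Eq. (3). The functions $\psi\mapsto\langle\psi^{\otimes2}|X|\psi^{\otimes2}\rangle$, with $X$ Hermitian on the symmetric subspace, form a unitarily invariant space of dimension at most $D^2$, where $D=K(K+1)/2$. For an $L^2$-orthonormal basis $h_i$ of this space, $\sum_ih_i^2$ is unitarily invariant and therefore equals the dimension. By Cauchy–Schwarz, $\sup|h|\le D\|h\|_{L^2}$ on the space. Applying this to $P$ minus its mean gives $w\le2D\Delta_A$.

Next, take $\omega=\rho(x_0)$ and an orthonormal basis $E_j$ of $\mathcal D_A$. Then

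$$
\mathcal N(X)-\operatorname{Tr}(X)\omega=\sum_{j=1}^{m_A}\operatorname{Tr}(O_jX)E_j
$$

with Hermitian $O_j$. Since $|\langle\psi|O_j|\psi\rangle|\le\Lambda_A$, we have $\|O_j\|_\infty\le\Lambda_A$.

The diamond norm of this Hermiticity-preserving map is attained on a pure input $(1\otimes\sqrt\sigma)\sum_i|ii\rangle$, with $\sigma$ a density operator. The output is $\sum_jE_j\otimes\sqrt\sigma\,O_j^T\sqrt\sigma$. On the joint support of the $E_j$, Hölder's inequality bounds its trace norm by

$$
\|1_{r_A}\otimes\sigma^{1/4}\|_4^2\;\Bigl\|\sum_jE_j\otimes\sigma^{1/4}O_j^T\sigma^{1/4}\Bigr\|_2\le\sqrt{r_A}\,\sqrt{m_A}\,\Lambda_A .\qquad∎
$$

## Supplementary Information

### S1. Complete proof of Theorem 1

Throughout this note $w=0$.

**Fibres are subspaces.** For a unit vector $x$, let $W_x=\ker M_x$, and give every nonzero multiple of $x$ the same fibre. By Eq. (4), a unit vector $y$ lies in $W_x$ exactly when $\rho(y)=\rho(x)$. In that case $M_y=M_x$.

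If $\mathcal N(\sigma)=\rho(x)$ for a density operator $\sigma$, then $\operatorname{Tr}\sigma M_x=0$, so $\sigma$ is supported on $W_x$. The converse follows from the spectral decomposition of $\sigma$.

By Eq. (5),

$$
W_x\cap x^\perp=\{y\perp x:\mathcal N(x,y)=0\}.
$$

In a fixed basis, put $z=\bar y$. The right side is then described by

$$
z^Tx=0,\qquad \mathcal N(xz^T)=0 .\tag{7}
$$

This is a linear system in $z$ whose coefficients are complex-linear in $x$. Therefore $\dim W_x$ takes its minimum value $p$ on the complement $\Omega$ of a proper complex algebraic subset. Put $q=K-p$. If $q=0$, then $\rho$ is constant and we are in case I. Assume $q\ge1$.

**The hidden map is injective.** Fix a unit vector $x\in\Omega$, and write $W=W_x$ and $Y=W^\perp$. Define a linear map $F$ on $W\otimes\overline Y$ by $F(u\otimes\bar y)=\mathcal N(u,y)$. Equation (5) and the equality $M_u=M_x$ for unit $u\in W$ give

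$$
\|F(u\otimes\bar y)\|^2=|u|^2\langle y|M_x|y\rangle .
$$

A Hermitian form on a complex tensor product is determined by its values on product vectors, by polarization in each factor. Hence $F^\dagger F=1\otimes\overline{M_x|_Y}$. This operator is positive definite, so $F$ has rank $pq$.

**A generic fibre has dimension at most two.** Regard $\rho$ as a smooth map on the unit vectors of $\Omega$. Its differential at $u$ is

$$
d\rho_u(y)=\mathcal N(u,y)+\mathcal N(y,u).
$$

It vanishes on tangent vectors in $W_u$. For $y\perp W_u$, Eq. (5) gives $\|d\rho_u(y)\|^2=2\langle y|M_u|y\rangle$, which is positive unless $y=0$. Thus $d\rho$ has constant real rank $2q$.

By the constant rank theorem, a neighbourhood $\mathcal U$ of $x$ is mapped onto a submanifold of dimension $2q$, whose tangent space at $\rho(u)$ is the range of $d\rho_u$. Let $T$ be its tangent space at $\rho(x)$. Every $u\in\mathcal U\cap W$ has $\rho(u)=\rho(x)$, so $d\rho_u$ has range $T$. For $y\in Y$,

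$$
\mathcal N(u,y)=\tfrac12\bigl[d\rho_u(y)+i\,d\rho_u(iy)\bigr]\in T+iT .
$$

These vectors $u$ span $W$, so the range of $F$ lies in $T+iT$. Therefore $pq\le2q$, and $p\le2$.

**The rank bound.** We have $T\subseteq\mathcal D_A$. Differentiating the constant purity shows that $T$ is orthogonal to $\rho(x)$, and hence to $n(x)$. Also $n(x)\ne0$, since otherwise Eq. (6) would make $\rho$ constant. Thus $m_A\ge2q+1$. For $p=1$ this completes case II. For $p=2$ it gives $m_A\ge2K-3$.

**Two-dimensional fibres are Kramers doublets.** Let $p=2$, so that $K\ge3$. Over the field of rational functions in $x$, system (7) has a one-dimensional solution space. Choose a generator $\varphi(x)$ whose entries are homogeneous polynomials of a common degree $\ell$ with no common factor.

The vector $\varphi$ has no zero on $\Omega$. Indeed, at $x_0\in\Omega$, choose $K-1$ equations of (7) that are independent at $x_0$. Their signed maximal minors form a polynomial solution $\chi$ with $\chi(x_0)\ne0$. Coprimality of the entries of $\varphi$ gives $\chi=h\varphi$ with $h$ a polynomial, so $\varphi(x_0)\ne0$.

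Let $e,e'$ be an orthonormal basis of $W$. Every nonzero vector $\alpha e+\beta e'$ has fibre $W$ and so belongs to $\Omega$. Its orthogonal complement in $W$ is spanned by $\bar\alpha e'-\bar\beta e$. Consequently

$$
\varphi(\alpha e+\beta e')=\gamma(\alpha,\beta)\,(\alpha\,\overline{e'}-\beta\,\overline e).
$$

Both $\alpha\gamma$ and $\beta\gamma$ are polynomials, so $\gamma$ is a homogeneous polynomial of degree $\ell-1$. It has no zero on $\mathbb C^2\setminus\{0\}$, which forces $\ell=1$.

Write $\varphi(x)=\Phi x$ and define $Jx=\overline{\Phi x}$. The first equation of (7) gives $\Phi^T=-\Phi$, so $J^2=\overline\Phi\Phi=-\Phi^\dagger\Phi$. For $x\in\Omega$, the vector $Jx$ spans $W_x\cap x^\perp$ and again lies in $\Omega$. Thus $J^2x$ is a nonzero multiple of $x$.

Since $\Omega$ is open, $\Phi^\dagger\Phi$ is a positive scalar, which we normalize to one. Then $J$ is antiunitary with $J^2=-1$, and so $K$ is even. On $\Omega$ we have $W_x=\operatorname{span}\{x,Jx\}$ and $\rho(Jx)=\rho(x)$. The last identity extends to all unit vectors by continuity. This is case III.

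The three cases have generic fibre dimensions $p=K$, $p=1$ and $p=2<K$, so they exclude one another. ∎

### S2. Exact certificates and their sharpness

**Proof of Theorem 2.** A correctable region has $\Delta_A=0$ and $m_A=0$. It also has $b(\psi)=K$, because purifications of the same state differ by a unitary on $B$. This proves one implication and the last assertion. Now suppose $\Delta_A=0$.

(a) Steering preserves $\rho$, so $b(\psi)\le\dim W_\psi$. A set of positive measure meets $\Omega$. Thus $p\ge3$, which excludes types II and III. If $K$ is odd or $K=2$, type III cannot occur and $p\ge2$ is enough.

(b) Types II and III both require $m_A\ge\mu(K)$.

(c) Here $U_L\psi\in W_\psi$ for all $\psi$. In type II, a generic vector is then an eigenvector of $U_L$, so $U_L$ is scalar. In type III,

$$
\psi\wedge U_L\psi\wedge J\psi=0
$$

holds on $\Omega$ and hence identically. A polynomial identity in $\psi$ and $\bar\psi$ remains valid when these are treated as independent variables. Therefore $\psi\wedge U_L\psi\wedge v=0$ for every $v$. As $K\ge3$, this gives $\psi\wedge U_L\psi=0$, and $U_L$ is again scalar. Both cases contradict the hypothesis. ∎

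**Proof of Proposition 1.** We use two classical Hopf constructions.

For type II, write $\psi=(\xi,\zeta)\in\mathbb C\oplus\mathbb C^{K-1}$. For type III, write $\psi=(\xi,\zeta)\in\mathbb H\oplus\mathbb H^{K/2-1}$, where $\mathbb H$ denotes the quaternions and complex scalars act on the right. In both cases put

$$
f(\psi)=\bigl(|\xi|^2-|\zeta|^2,\;2\zeta\bar\xi\bigr).
$$

This maps the unit vectors onto the unit sphere of $\mathbb R^m$, with $m=2K-1$ and $m=2K-3$ respectively. The first map is essentially the minimal pure-state measurement of Ref. [14].

Each real component of $f$ is a phase-invariant quadratic form, so $f_j(\psi)=\langle\psi|O_j|\psi\rangle$ for a Hermitian $O_j$. Choose an orthonormal basis $E_j$ of $\mathcal D$ and set

$$
\mathcal N(X)=\operatorname{Tr}(X)\frac{1}{d_A}+t\sum_{j=1}^m\operatorname{Tr}(O_jX)E_j .\tag{8}
$$

This map preserves the trace. Its Choi matrix is positive definite at $t=0$, so it is a channel for small $t>0$. Let $V$ be a Stinespring isometry for it. Then $P\equiv1/d_A+t^2$ and $\mathcal D_A=\mathcal D$.

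In the complex case, $f(\psi)$ determines $\psi$ up to a phase whenever $\xi\ne0$, so the type is II. In the quaternionic case, $f$ is nonconstant and invariant under right multiplication by unit quaternions, so the type is III. ∎

**Proof of Corollary 1.** If $K\le d_A^2/2$, then $2K-1\le d_A^2-1$, and Proposition 1 gives a counterexample.

Suppose $K>d_A^2/2$. If $K$ is odd or $K=2$, then $\mu(K)=2K-1>d_A^2-1$. If $K\ge4$ is even, then $2K\equiv0$ and $d_A^2\equiv0$ or $1\pmod4$. Hence $2K\ge d_A^2+3$, and again $\mu(K)>d_A^2-1$. In both cases Theorem 2(b) applies. ∎

**Proof of Corollary 2.** Let $A$ be an uncorrectable region of size $d$. Its proper subsets are correctable, so every element of $\mathcal D_A$ has zero partial trace over each single qubit of $A$. Thus $\mathcal D_A$ lies in the span of the $3^d$ Pauli operators of weight $d$. If $\mu(K)>3^d$, Theorem 2(b) gives $\Delta_A>0$. All smaller regions have zero deviation, so $d_\Delta(0)=d-1$.

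If $\mu(K)\le3^d$, apply Eq. (8) on $d$ qubits with $m=\mu(K)$, taking the $E_j$ to be normalized weight-$d$ Pauli operators. Embed $B$ in qubits, and encode each of them in a code of distance $d+1$, such as a generalized Shor code [15].

Consider any region $R\ne A$ with $|R|\le d$. It meets $A$ in a proper subset, whose state is maximally mixed. It meets each inner code block in a correctable set, which is decoupled from all other systems outside that block and has a fixed state. So $R$ is correctable. The region $A$ is uncorrectable and has $\Delta_A=0$. The resulting code therefore has distance $d$ and $d_\Delta(0)\ge d$. ∎

### S3. Complete proof of Theorem 3

**A robust rank bound.** For $p\le4$, define

$$
\nu(1,q)=2q+1,\qquad 
\nu(2,q)=\begin{cases}2q+1,&q\text{ even},\\2q+3,&q\text{ odd},\end{cases}\qquad
\nu(p,q)=pq+1\quad(p=3,4).
$$

**Lemma 2.** *There is a universal $L\ge2$ with the following property. Let $x$ be a unit vector, and let $\tau>0$ satisfy $\tau^2\ge w$. Let $W\perp Y$ be subspaces of dimensions $1\le p\le4$ and $q\ge1$. Suppose $s(x,u)\le\tau$ for all unit $u\in W$, and $s(x,y)\ge L\tau$ for all unit $y\in Y$. Then $m_A\ge\nu(p,q)$.*

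*Proof.* Put $\epsilon=1/L$, and give $Y$ the Hilbert norm $|y|_M=s(x,y)$. All implied constants below are universal.

For unit $u\in W$ and $y\in Y$, we have $|s(u,y)-|y|_M|\le\tau\le\epsilon|y|_M$ and $w\le\epsilon^2|y|_M^2$. Equation (5) gives

$$
\|\mathcal N(u,y)\|^2=(1+O(\epsilon))|y|_M^2,\qquad \operatorname{Tr}\mathcal N(u,y)^2=O(\epsilon)|y|_M^2 .\tag{9}
$$

Let $n=n(x)$. Equations (4) and (6) give $L^2\tau^2\le s(x,y)^2\le2\|n\|^2+2w$, so $\|n\|\ge L\tau/2$. Also $\|\rho(x)-\rho(u)\|\le\sqrt2\,\tau$. Hence

$$
|\operatorname{Tr}n\,\mathcal N(u,y)|=|\operatorname{Tr}\rho(x)\mathcal N(u,y)|\le2w+\sqrt2\,\tau\|\mathcal N(u,y)\|=O(\tau|y|_M).
$$

The component of $\mathcal N(u,y)$ along $n$ therefore has norm $O(\epsilon)|y|_M$. Removing it preserves Eq. (9) and leaves an operator in the complexification of $\mathcal D_A\cap n^\perp$, a real space of dimension $m_A-1$.

Choose orthonormal bases of this real space, of $W$, and of $(Y,|\cdot|_M)$. For the $i$th basis vector of $W$, the projected map is an $(m_A-1)\times q$ matrix $F_i$ acting on the coordinates of $\bar y$. Polarizing Eq. (9) in both variables gives, in operator norm,

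$$
F_i^\dagger F_j=\delta_{ij}1+O(\epsilon),\qquad F_i^TF_j+F_j^TF_i=O(\epsilon).\tag{10}
$$

The block matrices $[F_1,\dots,F_p]$ and $[F_1,\overline{F_1}]$ thus have Gram matrices $1+O(\epsilon)$. For $L$ large enough their columns are independent, so $m_A-1\ge\max(pq,2q)$.

It remains to treat $p=2$ with $q$ odd. The antisymmetric matrix $F_1^TF_2-F_2^TF_1$ then has a unit null vector $z$. Together with Eq. (10), this gives $F_i^TF_jz=O(\epsilon)$ for all $i,j$. Hence $[F_1,F_2,\overline{F_1z},\overline{F_2z}]$ has Gram matrix $1+O(\epsilon)$, and $m_A-1\ge2q+2$. ∎

**Proof of part 1.** Fix a unit vector $x$ and a number $\tau_0>\sqrt w$. Let $k_j$ be the number of eigenvalues of $M_x$ that are at most $(L^j\tau_0)^2$. The sequence $k_j$ is nondecreasing, and $k_0\ge1$ because $s(x,x)^2\le w$.

Suppose $k_j\ge p$ with $p\le4$, and $q=K-k_{j+1}\ge1$. Apply Lemma 2 with $\tau=L^j\tau_0$ to the spans of the lowest $p$ and highest $q$ eigenvectors. This yields

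$$
\nu(p,q)\le m_A\le\mu(K)-1\le2K-2 .\tag{11}
$$

We claim that $k_4>K/2$. We may assume $q\ge1$ at each step below, since otherwise $k_4=K$.

1. With $p=1$, Eq. (11) gives $q\le K-2$, so $k_1\ge2$. This settles $K\le3$.
2. Let $K\ge4$ and $p=2$. The value $\nu(2,K-2)$ equals $\mu(K)$ for both parities of $K$, so $q=K-2$ is excluded. Thus $k_2\ge3$, which settles $K\le5$.
3. Let $K\ge6$ and $p=3$. Then $\nu(3,K-3)=3K-8\ge\mu(K)$, so $k_3\ge4$.
4. With $p=4$, Eq. (11) gives $4q+1\le2K-2$. Hence $q<K/2$, and $k_4>K/2$.

For any two unit vectors $x,x'$, the corresponding spectral subspaces of $M_x$ and $M_{x'}$ therefore share a unit vector $y$. It follows that

$$
s(x,x')\le s(x,y)+s(y,x')\le2L^4\tau_0 .
$$

Letting $\tau_0\downarrow\sqrt w$ and using Eq. (4) gives $\Lambda_A^2\le8L^8w$. ∎

**Proof of part 2.** The partial trace over $B$ is invariant under $U_B$ and contracts the trace norm. Therefore

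$$
\|\mathcal N(U_Lx,U_Ly)-\mathcal N(x,y)\|\le2\delta\,|x|\,|y| .\tag{12}
$$

Let $u,v$ be unit eigenvectors of $U_L$ with eigenvalues $\alpha,\beta$, where $|\alpha-\beta|=g$. Let $S_1$ be the sum of the eigenspaces whose eigenvalues are at distance at least $g/2$ from $\alpha$, and let $S_2=S_1^\perp$. Then $v\in S_1$ and $u\in S_2$, and all eigenvalues on $S_2$ are at distance more than $g/2$ from $\beta$.

A unit vector $y\in S_1$ can be written as $y=(\bar\alpha U_L-1)y'$ with $|y'|\le2/g$. Then

$$
\mathcal N(u,y)=\mathcal N(U_Lu,U_Ly')-\mathcal N(u,y'),
$$

so Eq. (12) gives $\|\mathcal N(u,y)\|\le4\delta/g$. Put $\tau^2=16\delta^2/g^2+2w$. By Eq. (5), $s(u,y)\le\tau$ for unit $y\in S_1$. The same argument gives $s(v,y)\le\tau$ for unit $y\in S_2$. Since $s(u,v)\le\tau$, we obtain $s(u,y)\le2\tau$ for unit $y\in S_2$.

Decompose an arbitrary unit vector as $y=y_1+y_2$ with $y_i\in S_i$. The seminorm property gives

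$$
s(u,y)\le\tau|y_1|+2\tau|y_2|\le\sqrt5\,\tau .
$$

Thus $s(x,y)\le2\sqrt5\,\tau$ for all unit $x,y$. Equation (4) now gives $\Lambda_A^2\le40\tau^2=80w+640\delta^2/g^2$. ∎

**Optimality of the orders.** For $0<t\le1/\sqrt2$, consider the measure-and-prepare channel with qubit output

$$
\rho(\psi)=\tfrac12 1+\tfrac{t}{\sqrt2}\bigl(|\psi_0|^2-\tfrac1K\bigr)\sigma_z .
$$

It has $m_A=1$. It is invariant under $U_L=1-2|0\rangle\langle0|$, which is therefore retained exactly, by uniqueness of the Stinespring dilation. Both parts of Theorem 3 apply.

Here $\Lambda_A=t$ and $P=\tfrac12+t^2(|\psi_0|^2-1/K)^2$, so $w_A\le t^2$. The Haar moment bound $\mathbb E|\psi_0|^8\le24/K^4$ gives $\Delta_A\le5t^2/K^2$. Hence $\Lambda_A^2\ge w_A$ and $\Lambda_A^2\ge K^2\Delta_A/5$.
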